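\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hei}{\mathbb{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Imag}{\operatorname{Im}}

\title{Finite generation of left ideals in convolution algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the problem of deciding for which locally compact groups $G$ every closed left ideal of $L^1(G)$ is topologically finitely generated. The answer was known for abelian groups (Atzmon) and for compact groups (White). We first settle the discrete case: for every infinite group $G$, the algebra $\ell^1(G)$ has a closed left ideal which is not topologically finitely generated. Consequently, a measure algebra $M(G)$ is topologically left Noetherian only when $G$ is finite. We then show that non-discrete groups behave differently. For example, every closed left ideal in the convolution algebra of the motion group of the plane has a single topological generator. Finally, we solve the problem for all locally compact pro-Lie groups, and so for all Lie groups and all almost connected groups.
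\end{abstract}

\maketitle

\section{Introduction}

The closed left ideals of a separable $\mathrm{C}^*$-algebra are easy to generate: each is the closure of a principal left ideal \cite{Prosser}. Taking the closure is essential, since an algebraically left Noetherian Banach algebra is finite dimensional \cite{ST}. Following White \cite{White}, we call a Banach algebra \emph{topologically left Noetherian} if each of its closed left ideals is the closure of a finitely generated one. For the convolution algebra of a locally compact group $G$, this asks that every closed left invariant subspace of $L^1(G)$ be the closed span of the translates of finitely many functions. In this article we ask which groups have this property.

Two cases were understood. In 1972, Atzmon \cite{Atzmon} proved that the property fails for every non-compact abelian group. White \cite{White}, in partial answer to a question of Casto, proved that it holds for a compact group exactly when the group is metrizable. He also showed that if $M(G)$ is topologically left Noetherian then $G$ is countable and discrete, and he obtained finiteness of $G$ in the compact and abelian cases. This left open whether any infinite discrete group, or indeed any non-compact group, has a topologically left Noetherian convolution algebra. We answer both questions, and the answers go in opposite directions.

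We first prove that $\ell^1(G)$ is topologically left Noetherian only if $G$ is finite (Theorem \ref{thm:discrete}). The same statement follows for $M(G)$ (Corollary \ref{cor:measure}). The obstruction is a closed left ideal which maps densely into a Hilbert module of infinite von Neumann dimension. The main case is that of an ICC group, where one may have no infinite abelian subgroup or quotient to work with. There we construct a sequence in $\ell^1(G)$ whose left translates are orthogonal for a continuous sesquilinear form (Theorem \ref{thm:icc}). The construction is an iteration in which each error is cancelled by a perturbation spread thinly over a large, suitably generic set.

We next turn to non-discrete groups, where non-compact examples do exist. For instance, every closed left ideal of $L^1(\R^n\rtimes \mathrm{SO}(n))$, $n\geq 2$, has one topological generator, although $L^1(\R^n)$ is not topologically Noetherian. The reason is that a circle of rotations provides infinitely many weight spaces, and different generators can be stored in different weight spaces of a single function.

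Finally, we combine the two parts into a classification (Theorem \ref{thm:main}). If $G$ is a locally compact pro-Lie group, then $L^1(G)$ is topologically left Noetherian if and only if $G$ is second countable, almost connected and amenable, and no open subgroup of finite index maps onto $\R$. In that case one generator always suffices. Abelian groups and compact groups are pro-Lie, so this extends the theorems of Atzmon and White; the former is used in the proof. We do not classify the groups which are not pro-Lie (see Example \ref{ex:padic} and Question \ref{q:general}).

\section{Preliminaries}

We refer to \cite{Folland} for background on harmonic analysis. The following conventions are in force.

\begin{enumerate}
\item Scalars are complex. Homomorphisms of topological groups are continuous. Lie groups may have any number of components, so discrete groups are Lie groups.
\item A locally compact group $G$ is \textbf{almost connected} if its group of components is compact. It is \textbf{pro-Lie} if every neighborhood of $e$ contains a compact normal subgroup $C$ such that $G/C$ is a Lie group. Almost connected groups are pro-Lie by the Gleason--Yamabe theorem.
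\item A group is \textbf{ICC} if it is non-trivial and every conjugacy class other than $\{e\}$ is infinite.
\item If $G$ is discrete, then $c_{00}(G)$ is the space of finitely supported functions, $\one_g$ is the indicator of $\{g\}$, and $f^*(g)=\overline{f(g^{-1})}$. We often use that $\|f*h\|_\infty$ and $\|h*f\|_\infty$ are at most $\|f\|_1\|h\|_\infty$.
\item For a tuple of functions $a=(a_1,\dots,a_n)$, we write $\|a\|_1=\max_i\|a_i\|_1$, $\|a\|_\infty=\max_i\|a_i\|_\infty$ and $a*h=(a_1*h,\dots,a_n*h)$.
\end{enumerate}

\subsection{Closed left ideals}
The closed left ideals of $L^1(G)$ are its closed left invariant subspaces. The closed left ideal generated by a set is the closed span of its left translates. From now on, generation of ideals is always meant in this topological sense, and \textbf{Noetherian} means topologically left Noetherian.

\begin{fact}[{\cite[Theorem 1.1]{Atzmon}}]\label{fact:atzmon}
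If $G$ is a non-compact locally compact abelian group, then $L^1(G)$ is not Noetherian.
\end{fact}

\begin{lemma}\label{lem:permanence}
Suppose that $L^1(G)$ is Noetherian. Then so are $L^1(G/N)$, for every closed normal subgroup $N$, and $L^1(H)$, for every open subgroup $H$ of finite index.
\end{lemma}

\begin{proof}
The property passes to quotient algebras, as one sees by taking preimages of ideals. This gives the first statement.

Let $I$ be a closed left ideal of $L^1(H)\subseteq L^1(G)$. The sum $J$ of the left $G$-translates of $I$ is a closed left ideal of $L^1(G)$, and restriction to $H$ is an $H$-equivariant contraction from $J$ onto $I$. Write $G=Ht_1\cup\dots\cup Ht_m$. If $f_1,\dots,f_r$ generate $J$, then the restrictions to $H$ of the translates $t_j\cdot f_i$ generate $I$.
\end{proof}

\subsection{Two facts about groups}

\begin{fact}[{\cite{Neumann}}]\label{fact:neumann}
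No group is a finite union of cosets of subgroups of infinite index.
\end{fact}

\begin{fact}[{\cite{Rickert}; see \cite[Theorem 3.8]{Paterson}}]\label{fact:rickert}
Let $G$ be a Lie group with finitely many components. If $G$ is amenable, then its quotient by its solvable radical is compact. If $G$ is not amenable, then it has a discrete free subgroup of rank two.
\end{fact}

\section{Discrete groups}

All groups in this section are discrete. We first give a criterion, in terms of traces, for $\ell^1(G)$ not to be Noetherian. We verify it for ICC groups, and for groups containing an infinite direct sum of finite normal subgroups of order at least three. We then show that these two cases and the abelian case account for all infinite groups.

\subsection{Orthogonal sequences}
A \textbf{trace} on $G$ is a positive definite class function $\chi$ with $\chi(e)=1$. The basic example is $\one_e$.

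\begin{proposition}\label{prop:criterion}
Suppose that there are a trace $\chi$, a function $\varphi\in\ell^\infty(G)$, elements $a_i\in\ell^1(G)$ and numbers $\lambda_i>0$ such that, for all $i,j\geq 1$,
\begin{equation}\label{eq:orth}
a_i*\varphi*a_j^*=\delta_{ij}\lambda_i\chi .
\end{equation}
Then the closed left ideal $I$ generated by the $a_i$ is not finitely generated.
\end{proposition}

\begin{proof}
The formula $\tau(x)=(x*\chi)(e)$ defines a tracial state on $\ell^1(G)$. Let $(\pi,\mathcal H,\xi)$ be its GNS representation and let $M=\pi(G)''$. Then $\xi$ defines a faithful normal trace on $M$, and $\mathcal H=L^2(M)$. If $f=\sum_i x_i*a_i$ is a finite sum with $x_i\in\ell^1(G)$, then \eqref{eq:orth} gives
\[
\sum_i\lambda_i\|\pi(x_i)\xi\|^2=(f*\varphi*f^*)(e)\leq\|\varphi\|_\infty\|f\|_1^2 .
\]
Hence, for each $n$, the rule $f\mapsto(\pi(x_i)\xi)_{i\leq n}$ is well defined and extends to a bounded $G$-equivariant map $I\to\mathcal H^n$ with dense range. If $I$ has $r$ generators, then the Hilbert $M$-module $\mathcal H^n$ is generated by $r$ vectors. A cyclic Hilbert $M$-module has von Neumann dimension at most one, so $n\leq r$. Since $n$ is arbitrary, this is impossible.
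\end{proof}

\subsection{ICC groups}
In this subsection $G$ is ICC. The first lemma contains all of the group theory that we need. The choice of the set $S$ in its proof is akin to the choice of switching elements by Frisch, Hartman, Tamuz and Vahidi Ferdowsi \cite{FHTV}.

\begin{lemma}\label{lem:spread}
Let $a,y\in c_{00}(G)^n$, let $\kappa\in c_{00}(G)$ satisfy $\kappa(e)=1$, and let $\epsilon>0$. There are $b\in c_{00}(G)^n$ and $\psi\in c_{00}(G)$ such that
\begin{enumerate}
\item $\|b\|_1=1$ and $\|b\|_\infty\leq\epsilon$;
\item $\|b*\psi-y\|_\infty\leq\epsilon$;
\item $\psi(e)=0$, $\|\psi\|_\infty\leq\|\kappa\|_\infty\|y\|_\infty$ and $\|a*\psi\|_\infty\leq\|a*\kappa\|_\infty\|y\|_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a finite symmetric set $\Omega$ containing the supports of $\kappa$, of the $a_i*\kappa$ and of the $y_i$. Note that $e\in\Omega$.

\begin{claim}
There are sets $S\subseteq G$ of every finite size with the following properties.
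\begin{enumerate}
\item[(A)] The map $(\omega,t,\omega')\mapsto\omega t^{-1}\omega'$ is injective on $\Omega\times S\times\Omega$ and omits the value $e$.
\item[(B)] If $(\omega,g)\in\Omega\times G$ is different from $(e,e)$, then $s\omega t^{-1}=g$ has at most two solutions $(s,t)\in S\times S$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of the claim]
The empty set has both properties. Given $S$, choose $u\in G$ such that
\begin{itemize}
\item $\Omega u^{-1}\Omega$ is disjoint from $\Omega S^{-1}\Omega\cup\{e\}$;
\item $u\Omega S^{-1}$ and $S\Omega u^{-1}$ are disjoint from $S\Omega S^{-1}$;
\item $u\alpha u^{-1}\notin\Omega\Omega\cup S\Omega S^{-1}$ for every $\alpha\in\Omega\Omega\setminus\{e\}$.
\end{itemize}
The first two conditions exclude finitely many elements. The third excludes finitely many cosets of centralizers of non-trivial elements. So $u$ exists by Fact \ref{fact:neumann}, and $u\notin S$.

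An equality $\omega_1u^{-1}\omega_1'=\omega_2u^{-1}\omega_2'$ gives $u\omega_2^{-1}\omega_1u^{-1}\in\Omega\Omega$, so $\omega_1=\omega_2$ and $\omega_1'=\omega_2'$. Together with the first condition, this proves (A) for $S\cup\{u\}$. For (B), suppose that some solution involves $u$. Then $g\notin S\Omega S^{-1}$, so every solution involves $u$. There is at most one solution with $s=u$ and at most one with $t=u$.
\end{proof}

Take such a set of size $nm$ and partition it into sets $S_1,\dots,S_n$ of size $m$. Put
\[
b_i=\frac1m\sum_{s\in S_i}\one_s,\qquad \psi=\kappa*\sum_{j\leq n}\sum_{t\in S_j}\one_{t^{-1}}*y_j .
\]
By (A), every non-zero value of $\psi$ is a single product $\kappa(\omega)y_j(\omega')$, and every non-zero value of $a_i*\psi$ is a single product $(a_i*\kappa)(\omega)y_j(\omega')$. Also $\psi(e)=0$. This proves (3). Next,
\[
b_i*\psi=\frac1m\sum_{\omega,\omega'\in\Omega}\ \sum_{s\in S_i}\ \sum_{j\leq n}\sum_{t\in S_j}\kappa(\omega)y_j(\omega')\one_{s\omega t^{-1}\omega'} .
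\]
The terms with $\omega=e$ and $s=t$ add up to $y_i$. By (B), at most $2|\Omega|^2$ of the other terms are supported at any given point. Therefore
\[
\|b*\psi-y\|_\infty\leq \frac{2|\Omega|^2\|\kappa\|_\infty\|y\|_\infty}{m}.
\]
Since $\Omega$ does not depend on $m$, both (1) and (2) hold for large $m$.
\end{proof}

We will use $\psi$ to correct an error after adding a multiple of $b$ to $a$. The unwanted term is $a*\psi$, and (3) shows that it is small when $a$ nearly annihilates $\kappa$. This motivates the next definition.

\begin{definition}
For $a\in\ell^1(G)^n$, let
\[
\eta(a)=\inf\{\|a*\kappa\|_\infty:\kappa\in c_{00}(G),\ \|\kappa\|_\infty=1\}.
\]
\end{definition}

Translating $\kappa$ on the right and multiplying it by a scalar, we may require $\kappa(e)=1$ in this infimum. Clearly $|\eta(a)-\eta(a')|\leq\|a-a'\|_1$.

\begin{lemma}\label{lem:kernel}
If $a\in\ell^1(G)^n$ and $\eta(a)<\delta$, then there is $a'\in\ell^1(G)^n$ with $\eta(a')=0$ and $\|a'-a\|_1\leq6\delta$.
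\end{lemma}

\begin{proof}
It is enough to find $a'$ with $\eta(a')<\delta/2$ and $\|a'-a\|_1\leq3\delta$, since we may then iterate and pass to the limit.

Choose $\tilde a\in c_{00}(G)^n$ with $\|\tilde a-a\|_1<\delta-\eta(a)$. Then there is $\kappa\in c_{00}(G)$ with $\kappa(e)=\|\kappa\|_\infty=1$ and $\gamma:=\|\tilde a*\kappa\|_\infty<\delta$. Apply Lemma \ref{lem:spread} to $\tilde a$, $\kappa$ and $y=-(\tilde a*\kappa)/(2\delta)$, and let $a'=\tilde a+2\delta b$. We have
\[
a'*(\kappa+\psi)=2\delta(b*\psi-y)+\tilde a*\psi+2\delta\, b*\kappa .
\]
The supremum norm of the right side is at most $2\delta\epsilon+\gamma^2/(2\delta)+2\delta\epsilon\|\kappa\|_1$, which is less than $\delta/2$ when $\epsilon$ is small. Since $(\kappa+\psi)(e)=1$, we get $\eta(a')<\delta/2$.
\end{proof}

\begin{lemma}\label{lem:solve}
Let $a\in\ell^1(G)^n$ satisfy $\eta(a)=0$, let $y\in c_0(G)^n$, and let $p,\epsilon>0$. There are $a'\in\ell^1(G)^n$ with $\eta(a')=0$ and $\psi\in c_{00}(G)$ such that
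\[
\|a'-a\|_1\leq2p,\quad\|a'-a\|_\infty\leq\epsilon,\quad\|\psi\|_\infty\leq\frac{\|y\|_\infty}{p},\quad\|a'*\psi-y\|_\infty\leq\epsilon .
\]
\end{lemma}

\begin{proof}
Let $\delta>0$. Restrict $a$ and $y$ to a large finite set, obtaining $\tilde a$ and $\tilde y$ with $\|\tilde a-a\|_1<\delta$ and $\|\tilde y-y\|_\infty<\delta$. Choose $\kappa\in c_{00}(G)$ with $\kappa(e)=\|\kappa\|_\infty=1$ and $\|\tilde a*\kappa\|_\infty<\delta$. Apply Lemma \ref{lem:spread} to $\tilde a$, $\kappa$ and $\tilde y/p$, with tolerance $\delta/(p\|\kappa\|_1)$. We obtain $b$ and $\psi$ with $\|\psi\|_\infty\leq\|y\|_\infty/p$.

The tuple $a''=\tilde a+pb$ satisfies
\[
\|a''*\kappa\|_\infty<2\delta,\qquad \|a''*\psi-\tilde y\|_\infty\leq\delta+\delta\|y\|_\infty/p .
\]
By Lemma \ref{lem:kernel}, there is $a'$ with $\eta(a')=0$ and $\|a'-a''\|_1\leq12\delta$. Then
\[
\|a'-a\|_1\leq p+13\delta,\quad\|a'-a\|_\infty\leq14\delta,\quad\|a'*\psi-y\|_\infty\leq2\delta+13\delta\|y\|_\infty/p .
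\]
It remains to take $\delta$ small.
\end{proof}

\begin{theorem}\label{thm:icc}
Let $G$ be an ICC group. There are $a_1,a_2,\ldots\in\ell^1(G)$ and $\varphi\in c_0(G)$ such that $a_i*\varphi*a_j^*=\delta_{ij}8^{-i}\one_e$ for all $i,j$. In particular, $\ell^1(G)$ is not Noetherian.
\end{theorem}

\begin{proof}
We construct tuples $a^{(n)}\in\ell^1(G)^n$ with $\eta(a^{(n)})=0$ and functions $\varphi_n\in c_{00}(G)$ such that
\begin{equation}\label{eq:stage}
\bigl\|a^{(n)}_i*\varphi_n*(a^{(n)}_j)^*-\delta_{ij}8^{-i}\one_e\bigr\|_\infty\leq8^{-n-1}\qquad(i,j\leq n).
\end{equation}
We also require that
\begin{equation}\label{eq:cauchy}
\|a^{(n)}-(a^{(n-1)},0)\|_1\leq2(n+1)2^{-n},\qquad\|\varphi_n-\varphi_{n-1}\|_\infty\leq2^{-n}.
\end{equation}
The limits $a_i=\lim_n a_i^{(n)}$ and $\varphi=\lim_n\varphi_n$ are then as required. Note that \eqref{eq:cauchy} implies $\|a^{(n)}\|_1\leq6$.

\textbf{Step 0:} Take the empty tuple and $\varphi_0=0$.

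\textbf{Step n:} Let $a=(a^{(n-1)},0)$, so that $\eta(a)=0$. For $i,j\leq n$, let
\[
E_{ij}=\delta_{ij}8^{-i}\one_e-a_i*\varphi_{n-1}*a_j^* .
\]
These functions lie in $\ell^1(G)$ and satisfy $\|E_{ij}\|_\infty\leq8^{-n}$. Fix $\epsilon>0$. We apply Lemma \ref{lem:solve} $n+1$ times with $p=2^{-n}$, starting from $a$ and using each time the tuple produced by the previous application.

For $i\leq n$, the $i$-th application has $y=(E_{i1}^*,\dots,E_{in}^*)$, and we denote the resulting function by $\theta_i^*$. The last application has $y=(\theta_1,\dots,\theta_n)$, and we denote the resulting function by $\psi$. Thus $\|\theta_i\|_\infty\leq4^{-n}$ and $\|\psi\|_\infty\leq2^{-n}$. In each application we choose a tolerance $\epsilon'\leq\epsilon/(n+1)$ such that $\epsilon'\|\theta_i\|_1\leq\epsilon/(n+1)$ for all $\theta_i$ already constructed. The final tuple $a'$ then satisfies
\[
\|a'-a\|_\infty\leq\epsilon,\qquad\|a_j'*\theta_i^*-E_{ij}^*\|_\infty\leq\epsilon,\qquad\|a_i'*\psi-\theta_i\|_\infty\leq\epsilon .
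\]

Set $a^{(n)}=a'$ and $\varphi_n=\varphi_{n-1}+\psi$. Then \eqref{eq:cauchy} holds. The function
\[
a_i'*\psi*(a_j')^*-E_{ij}=(a_i'*\psi-\theta_i)*(a_j')^*+(a_j'*\theta_i^*-E_{ij}^*)^*
\]
has supremum norm at most $7\epsilon$. Moreover,
\[
\|a_i'*\varphi_{n-1}*(a_j')^*-a_i*\varphi_{n-1}*a_j^*\|_\infty\leq12\epsilon\|\varphi_{n-1}\|_1 .
\]
So the left side of \eqref{eq:stage} is at most $\epsilon(7+12\|\varphi_{n-1}\|_1)$, and a small enough $\epsilon$ completes the step.

The last assertion follows from Proposition \ref{prop:criterion}.
\end{proof}

\begin{remark}
The $a_i$ generate a free left $\ell^1(G)$-module of infinite rank inside $\ell^1(G)$. If $G$ is amenable, Tamari's counting argument shows that any two finitely supported functions satisfy a non-trivial left linear relation (see the appendix to \cite{Bartholdi}). So the infinite supports in Theorem \ref{thm:icc} cannot be avoided in general.
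\end{remark}

\subsection{Direct sums of finite normal subgroups}
Here we use Malliavin's method of differentiating the spectral density of a self-adjoint element \cite{Malliavin}; see also \cite[Chapter 7]{Rudin}. We apply it to a sum of central idempotents, and to a trace chosen so that the estimates do not depend on the orders of the finite groups.

Call a function on a direct sum $\bigoplus_kS_k$ \textbf{radial} if its value at $g=(g_k)$ depends only on the set $\{k:g_k\neq e\}$.

\begin{lemma}\label{lem:malliavin}
Let $D=\bigoplus_{k\geq1}S_k$, where each $S_k$ is finite of order at least $3$. There are a central self-adjoint $a\in\ell^1(D)$, a radial trace $\chi$, and $\varphi\in\ell^\infty(D)$ such that $a*\chi=0$ and $a*a*\varphi=\chi$.
\end{lemma}

\begin{proof}
Let $p_k$ be the uniform probability measure on $S_k$, and put
\[
h=\sum_kk^{-2}(2p_k-\one_e).
\]
This is a central self-adjoint element of $\ell^1(D)$. Let $\tau_k$ be the trace on $S_k$ which equals $-1/(|S_k|-1)$ off the identity. On $S_k$, convolution by $p_k$ fixes the constants and annihilates $\tau_k$. Consider the trace $\omega(g)=\prod_k\frac12(1+\tau_k(g_k))$ on $D$, and let $\omega_u=\exp(iuh)*\omega$ for $u\in\R$. Then
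\[
\omega_u(g)=\prod_k\tfrac12\bigl(e^{iu/k^2}+e^{-iu/k^2}\tau_k(g_k)\bigr).
\]
The $k$-th factor is $\cos(u/k^2)$ if $g_k=e$, and it has modulus at most $3/4$ otherwise. Since $|\cos x|\leq3/4$ on $[1,2]$, counting the $k$ with $1\leq|u|/k^2\leq2$ gives
\[
\|\omega_u\|_\infty\leq(3/4)^{\sqrt{|u|}/4-1}.
\]
Consequently
\[
\chi_x=\frac1{2\pi}\int_\R e^{-iux}\omega_u\,du
\]
is a smooth function of $x\in\R$ with values in the radial part of $\ell^\infty(D)$. Since $\frac{d}{du}\omega_u=ih*\omega_u$, integration by parts gives $(h-x\one_e)*\chi_x=0$. Differentiating twice in $x$, we find
\[
(h-x\one_e)*\chi_x'=\chi_x,\qquad(h-x\one_e)*\chi_x''=2\chi_x'.
\]

Let $f\in c_{00}(D)$. Because $h$ is central and self-adjoint, the spectral theorem in the GNS representation of $\omega$ shows that $u\mapsto(f^**f*\omega_u)(e)$ is the Fourier transform of a positive measure. This measure has the continuous density $x\mapsto(f^**f*\chi_x)(e)$. Hence every $\chi_x$ is positive definite. For $f=\one_e$ the measure has mass one, so $c:=\chi_x(e)>0$ for some $x$. For this $x$, take $a=h-x\one_e$, $\chi=\chi_x/c$ and $\varphi=\chi_x''/(2c)$.
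\end{proof}

\begin{proposition}\label{prop:sums}
Suppose that $G$ contains an infinite direct sum $\bigoplus_{k\geq 1}S_k$, where each $S_k$ is a finite normal subgroup of $G$ of order at least $3$. Then $\ell^1(G)$ is not Noetherian.
\end{proposition}

\begin{proof}
Partition the indices into infinitely many infinite sets, and write the direct sum accordingly as $\bigoplus_{n\geq1}D_n$. Let $a_n,\chi_n,\varphi_n$ be given by Lemma \ref{lem:malliavin} for $D_n$, and let $\lambda_n=2^{-n}/\|\varphi_n\|_\infty$. Define
\[
\chi=\bigotimes_n\chi_n,\qquad\varphi=\sum_n\lambda_n\Bigl(\varphi_n\otimes\bigotimes_{m\neq n}\chi_m\Bigr),
\]
and extend both functions by zero to $G$. Then $\varphi$ is bounded and $\chi$ is positive definite. Since $\chi$ is radial and each $S_k$ is normal, $\chi$ is a trace on $G$. The $n$-th summand of $\varphi$ is annihilated on both sides by $a_m$ for every $m\neq n$. Hence \eqref{eq:orth} holds, and Proposition \ref{prop:criterion} applies.
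\end{proof}

\subsection{Arbitrary infinite groups}

\begin{lemma}\label{lem:trichotomy}
Every infinite group has a subgroup of finite index with a quotient of one of the following types:
\begin{enumerate}
\item[(a)] an infinite abelian group;
\item[(b)] an ICC group;
\item[(c)] a group containing an infinite direct sum of finite non-abelian simple normal subgroups.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $G$ is a counterexample. Let $\mathcal C$ be the class of quotients of finite index subgroups of $G$. It is closed under taking quotients and finite index subgroups, and it has no member of type (a), (b) or (c).

\begin{claim}
Every non-trivial $H\in\mathcal C$ has a finite simple quotient.
\end{claim}

\begin{proof}[Proof of the claim]
Otherwise $H$ has no proper subgroup of finite index. Its abelianization is finite, hence trivial. By Gr\"un's lemma, the non-trivial group $H/Z(H)$ has trivial center. An element of this group with finitely many conjugates has a centralizer of finite index, and so is central. Thus $H/Z(H)$ is of type (b).
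\end{proof}

\begin{claim}
Every $H\in\mathcal C$ has only finitely many normal subgroups with finite simple quotient.
\end{claim}

\begin{proof}[Proof of the claim]
Suppose not. Since the abelianization of $H$ is finite, there are distinct normal subgroups $N_1,N_2,\ldots$ for which $S_k=H/N_k$ is finite, simple and non-abelian. The image $Q$ of $H$ in $\prod_kS_k$ maps onto every finite subproduct. Therefore $D=Q\cap\bigoplus_kS_k$ is normal in $\bigoplus_kS_k$, and so $D=\bigoplus_{k\in B}S_k$ for some set $B$. The set $B$ is finite, as $Q$ is not of type (c).

It follows that $Q=D\times Q'$, where $Q'$ is the projection of $Q$ to the coordinates outside $B$. Every non-trivial element of $Q'$ has infinitely many non-trivial coordinates. Projecting to finite subproducts shows that its conjugacy class is infinite. Thus $Q'$ is of type (b).
\end{proof}

We finish with a variant of the usual construction of just infinite quotients. Let $G_1=G$, and let $G_{n+1}$ be the intersection of the normal subgroups of $G_n$ with finite simple quotient. By the claims, this is a strictly decreasing sequence of normal subgroups of finite index in $G$. Consider the normal subgroups $N$ of $G$ such that $G_n\not\subseteq NG_{n+1}$ for all $n$. The trivial subgroup is one of them. They are closed under unions of chains, because each $G/G_{n+1}$ is finite. Let $N$ be a maximal one.

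The group $G/N$ is infinite and not ICC, so it has a finite conjugacy class other than $\{e\}$. Let $L/N$ be the normal subgroup generated by this class. By maximality, $G_n\subseteq LG_{n+1}$ for some $n$. Then $G_nL/L=G_{n+1}L/L$ has no finite simple quotient, so it is trivial by the first claim. Hence $L/N$ has finite index in $G/N$. Its centralizer also has finite index, since $L/N$ is generated by a finite conjugacy class. The center of $L/N$ is therefore a member of $\mathcal C$ of type (a), a contradiction.
\end{proof}

\begin{theorem}\label{thm:discrete}
Let $G$ be a discrete group. Then $\ell^1(G)$ is Noetherian if and only if $G$ is finite.
\end{theorem}

\begin{proof}
Finite dimensional algebras are Noetherian. The algebras of groups of types (a), (b) and (c) are not, by Fact \ref{fact:atzmon}, Theorem \ref{thm:icc} and Proposition \ref{prop:sums} respectively. Now apply Lemmas \ref{lem:trichotomy} and \ref{lem:permanence}.
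\end{proof}

The next corollary completes White's result on measure algebras \cite[Section 3]{White}, by way of his reduction to the discrete case.

\begin{corollary}\label{cor:measure}
Let $G$ be a locally compact group. Then $M(G)$ is Noetherian if and only if $G$ is finite.
\end{corollary}

\begin{proof}
The quotient of $M(G)$ by the ideal of continuous measures is the $\ell^1$-algebra of the underlying discrete group.
\end{proof}

\section{Non-compact groups with principal ideals}

In this section we find non-compact groups for which every closed left ideal has a single generator. The generator comes from the Baire category theorem. We first identify the part of a module which is generated by a generic vector. We then use rotations to show that, for suitable Lie groups, the action on the remaining quotient factors through a compact group. Amenability takes care of that quotient.

\subsection{Unavoidable vectors}
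Let $G$ be second countable. A \textbf{$G$-module} is a separable Banach space $X$ with a strongly continuous action of $G$ by linear isometries. For $x\in X$, let $[x]$ be the closed span of the orbit of $x$.

\begin{definition}
A vector $y\in X$ is \textbf{unavoidable} if $\{x\in X:y\in[x]\}$ is comeager. We write $U(X)$ for the set of unavoidable vectors.
\end{definition}

For each $\epsilon>0$, the set of $x$ with $\operatorname{dist}(y,[x])<\epsilon$ is open. So $\{x:y\in[x]\}$ is a $G_\delta$ set, and it is comeager as soon as it is dense.

\begin{lemma}\label{lem:unavoidable}
The set $U(X)$ is a closed invariant subspace, and $U(X)\subseteq[x]$ for a comeager set of $x$. Moreover, $U(X/U(X))=0$.
\end{lemma}

\begin{proof}
The first two assertions hold because $X$ is separable and countable intersections of comeager sets are comeager. Let $q\colon X\to X/U(X)$ be the quotient map, and suppose that $q(y)$ is unavoidable. Since $q$ is continuous and open, preimages of comeager sets are comeager. Thus comeagerly many $x$ satisfy both $U(X)\subseteq[x]$ and $q(y)\in[q(x)]$. For these $x$ we have $[x]=q^{-1}([q(x)])$, so $y\in[x]$. Hence $q(y)=0$.
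\end{proof}

Let $T$ be a compact abelian group with a homomorphism to $G$. A vector $z\in X$ has \textbf{weight} $\alpha\in\widehat T$ if $t\cdot z=\alpha(t)z$ for all $t\in T$. The projection $P_\alpha x=\int_T\overline{\alpha(t)}\,t\cdot x\,dt$ onto the vectors of weight $\alpha$ satisfies $P_\alpha x\in[x]$. Finite sums of weight vectors are dense in $X$.

\begin{lemma}\label{lem:weights}
Let $y\in X$. Suppose that for infinitely many $\alpha\in\widehat T$ there is a vector $z_\alpha$ of weight $\alpha$ with $y\in[z_\alpha]$. Then $y\in U(X)$.
\end{lemma}

\begin{proof}
Let $x$ be a finite sum of weight vectors, and choose one of the given $\alpha$ with $P_\alpha x=0$. For every $\epsilon>0$ we have $P_\alpha(x+\epsilon z_\alpha)=\epsilon z_\alpha$, and so $y\in[x+\epsilon z_\alpha]$. Hence $\{x:y\in[x]\}$ is dense.
\end{proof}

\begin{proposition}\label{prop:compact}
Let $G$ be second countable and amenable, and let $I$ be a closed left ideal of $L^1(G)$. Suppose that the action of $G$ on $Y=I/U(I)$ factors through a compact quotient of $G$. Then $I$ has a single generator.
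\end{proposition}

\begin{proof}
By Lemma \ref{lem:unavoidable}, it is enough to show that $Y=0$. Suppose otherwise. By the Peter--Weyl theorem, $Y$ has a non-zero isotypic component $Y_\sigma\cong V\otimes W$. Here $(\sigma,V)$ is a finite dimensional irreducible unitary representation, and $W$ is a Banach space with trivial action. The isotypic projection $P\colon Y\to Y_\sigma$ satisfies $Py\in[y]$.

\begin{claim}
We have $\dim W\leq\dim V$.
\end{claim}

\begin{proof}[Proof of the claim]
The dual of $W$ embeds in the space of bounded equivariant maps $\Theta\colon I\to V$, so it suffices to bound the dimension of this space. Given $\Theta$, use the Hahn--Banach theorem to extend it to a bounded linear map $\Theta'\colon L^1(G)\to V$. Let $\widetilde\Theta(f)$ be the value of a fixed right invariant mean on the bounded continuous function $g\mapsto\sigma(g)^{-1}\Theta'(g\cdot f)$. Then $\widetilde\Theta$ is a bounded equivariant extension of $\Theta$. If $(e_n)$ is a bounded approximate identity and $v$ is a cluster point of $(\widetilde\Theta(e_n))$, then
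\[
\widetilde\Theta(f)=\lim_n\widetilde\Theta(f*e_n)=\lim_n\sigma(f)\widetilde\Theta(e_n)=\sigma(f)v .
\]
So every $\Theta$ has the form $f\mapsto\sigma(f)v$ with $v\in V$.
\end{proof}

The operators $\sigma(g)$ span $\operatorname{End}(V)$. Hence every tensor of rank $\dim W$ generates $V\otimes W$. By the claim, these tensors form a dense open set. Its preimage under $P$ is a dense open set of vectors $y$ with $Y_\sigma\subseteq[y]$. Thus $Y_\sigma\subseteq U(Y)$, which contradicts Lemma \ref{lem:unavoidable}.
\end{proof}

\subsection{Rotations of the Heisenberg group}
Let $\Hei=\C\times\R$ be the Heisenberg group, with product
\[
(z,t)(z',t')=(z+z',\,t+t'+\Imag(z\overline{z'})).
\]
For an integer $d\neq0$, let $\Hei\rtimes_d\T$ be the semidirect product in which $\zeta\in\T$ acts by $(z,t)\mapsto(\zeta^dz,t)$. The Gaussian functions in the next proof are the classical coefficients of the Fock representation; see \cite[Chapter 1]{FollandPhase}.

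\begin{lemma}\label{lem:heisenberg}
Let $X$ be a $G$-module, and let $\Hei\rtimes_d\T\to G$ be a homomorphism through which $\Hei$ acts non-trivially on $X$. Then $U(X)\neq0$.
\end{lemma}

\begin{proof}
Write $\rho$ for the action and for its integrated forms. We will find integrable functions $u$, $v_m$ and $w_m$, for $m\geq1$, on $\Hei$ or on its quotient $\C$, such that
\begin{itemize}
\item $\rho(u)\neq0$ and $u=w_m*v_m$ for every $m$;
\item the $v_m$ transform under $\T$ by pairwise distinct characters.
\end{itemize}
This suffices. Indeed, choose a weight vector $x$ with $y=\rho(u)x\neq0$. The vectors $\rho(v_m)x$ have distinct weights, and $y\in[\rho(v_m)x]$. So Lemma \ref{lem:weights} applies.

We use the standard fact that the functions with Fourier transform in $C_c^\infty(\R^k\setminus\{0\})$ are dense among the integrable functions on $\R^k$ with integral zero. Thus, whenever $\R^k$ acts non-trivially, one of these functions acts by a non-zero operator.

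\textbf{Case 1:} The center of $\Hei$ acts trivially. Then $\C$ acts non-trivially, so there is $u\in L^1(\C)$ with $\hat u\in C_c^\infty(\C\setminus\{0\})$ and $\rho(u)\neq0$. Choose a rotation invariant $\gamma\in C_c^\infty(\C\setminus\{0\})$ equal to $1$ on the support of $\hat u$. Define $v_m$ and $w_m$ by $\hat v_m(\xi)=\xi^m\gamma(\xi)$ and $\hat w_m(\xi)=\xi^{-m}\hat u(\xi)$.

\textbf{Case 2:} The center acts non-trivially. For $\beta\in C_c^\infty(\R)$, let $B(\beta)=\int k(t)\rho(0,t)\,dt$, where $\int k(t)e^{i\lambda t}dt=\beta(\lambda)$. The map $B$ is multiplicative, and $B(\beta)\neq0$ for some $\beta$ supported in $(0,\infty)$ or in $(-\infty,0)$. Using the automorphism $(z,t)\mapsto(\bar z,-t)$, which replaces $d$ by $-d$, we may assume the former. Choose $\gamma\in C_c^\infty(0,\infty)$ equal to $1$ on the support of $\beta$.

For a Schwartz function $f$ on $\Hei$, put $f^\lambda(z)=\int f(z,t)e^{i\lambda t}dt$. Then
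\[
(f*g)^\lambda(z)=\int_\C f^\lambda(\xi)\,g^\lambda(z-\xi)\,e^{i\lambda\Imag(\xi\bar z)}\,d\xi .
\]
Define Schwartz functions by
\[
u^\lambda(z)=\beta(\lambda)e^{-\lambda|z|^2/2},\qquad v_m^\lambda(z)=\bar z^mu^\lambda(z),
\]
\[
w_m^\lambda(z)=\frac{(-1)^m\lambda^{m+1}}{\pi\, m!}\gamma(\lambda)z^me^{-\lambda|z|^2/2}.
\]
The identity $w_m*v_m=u$ reduces to
\[
\int_\C\xi^me^{\lambda\xi\bar z}(\bar z-\bar\xi)^me^{-\lambda|\xi|^2}d\xi=\frac{(-1)^m\pi\, m!}{\lambda^{m+1}}\qquad(\lambda>0).
\]
This holds because, after expanding in powers of $\xi$ and $\bar\xi$, only the term $\xi^m(-\bar\xi)^m$ is rotation invariant.

It remains to show that $\rho(u)\neq0$. Conjugation by $(\xi,0)$ multiplies $u^\lambda(z)$ by $e^{2i\lambda\Imag(\xi\bar z)}$. For $r>0$, integrate these conjugates of $u$ against $e^{-r^2|\xi|^2}d\xi$. The result is the function $r^{-2}k_r(z/r,t)$, where
\[
k_r^\lambda(z)=\pi\beta(\lambda)\exp\bigl(-\lambda^2|z|^2-\lambda r^2|z|^2/2\bigr).
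\]
If $\rho(u)=0$, it follows that $\int k_r(z,t)\rho(rz,t)x\,dz\,dt=0$ for all $x\in X$. As $r\to0$, we have $k_r\to k_0$ in the Schwartz space. By dominated convergence, $\int k_0(z,t)\rho(0,t)x\,dz\,dt=0$, that is, $B(\pi^2\lambda^{-2}\beta)=0$. Multiplying by $B(\lambda^2\gamma)$ gives $B(\beta)=0$, a contradiction.
\end{proof}

\subsection{Amenable Lie groups}

\begin{lemma}\label{lem:lie}
Let $L$ be a non-compact connected amenable Lie group with no homomorphism onto $\R$. Then, for some $d\neq0$, there is a homomorphism $\Hei\rtimes_d\T\to L$ which is non-trivial on $\Hei$.
\end{lemma}

\begin{proof}
Let $M$ be the closed normal subgroup generated by the circle subgroups of $L$. It contains every compact connected subgroup. In particular it contains a maximal compact subgroup $K$. It also contains a Levi subgroup $S$, which is compact by Fact \ref{fact:rickert}. Thus $L/M$ is connected and solvable. If it is non-trivial, then $L$ has a homomorphism onto $\T$ which is trivial on $K$. Since $K$ is a deformation retract of $L$, this homomorphism lifts to a homomorphism onto $\R$. We conclude that $M=L$.

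Let $\mathfrak z$ and $\mathfrak r$ be the center and the radical of the Lie algebra $\mathfrak l$ of $L$. If $\mathfrak r=\mathfrak z$, then $S$ is normal and $L/S$ is abelian. As $L/S$ does not map onto $\R$, it is a torus, and $L$ is compact. So $\mathfrak r\neq\mathfrak z$, and $\mathfrak l/\mathfrak z$ has a non-zero abelian ideal $\mathfrak a/\mathfrak z$.

Since $\mathfrak a$ is not central and $M=L$, some circle subgroup acts non-trivially on $\mathfrak a$. It therefore acts on some plane $\mathfrak p\subseteq\mathfrak a$ by the rotations $\zeta^d$, with $d\neq0$. We have $[\mathfrak p,\mathfrak p]\subseteq\mathfrak z$. Hence the identification $\C\cong\mathfrak p$ extends to a $\T$-equivariant homomorphism from the Lie algebra of $\Hei$ to $\mathfrak l$. Since $\Hei$ is simply connected, this integrates to the required homomorphism.
\end{proof}

\begin{theorem}\label{thm:principal}
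Let $G$ be an amenable Lie group with finitely many components, and suppose that its identity component has no homomorphism onto $\R$. Then every closed left ideal of $L^1(G)$ has a single generator.
\end{theorem}

\begin{proof}
Let $I$ be a closed left ideal, let $Y=I/U(I)$, and let $N$ be the kernel of the action on $Y$. Then $Y$ is a faithful $G/N$-module, and $U(Y)=0$ by Lemma \ref{lem:unavoidable}. The identity component of $G/N$ is a quotient of that of $G$. If it were not compact, Lemmas \ref{lem:lie} and \ref{lem:heisenberg} would give $U(Y)\neq0$. So $G/N$ is compact, and Proposition \ref{prop:compact} applies.
\end{proof}

\begin{example}
The theorem applies to $\R^n\rtimes\mathrm{SO}(n)$ for $n\geq2$, and to $\Hei\rtimes_1\T$. By contrast, the universal cover of $\R^2\rtimes\mathrm{SO}(2)$ maps onto $\R$, so its convolution algebra is not Noetherian.
\end{example}

\section{Classifying pro-Lie groups}

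In this section we prove the classification stated in the introduction. The one remaining ingredient is an obstruction coming from free subgroups.

\begin{proposition}\label{prop:free}
If a second countable locally compact group $G$ has a discrete free subgroup of rank two, then $L^1(G)$ is not Noetherian.
\end{proposition}

\begin{proof}
Choose a discrete free subgroup $F$ with basis $\{s_{n,j}:n\geq1,\ j=1,2,3\}$. Let $a_n$ be the sum of the point masses at $s_{n,1}$, $s_{n,2}$ and $s_{n,3}$. We claim that, for finite sums,
\begin{equation}\label{eq:free}
\Bigl\|\sum_nf_n*a_n\Bigr\|_1\geq\sum_n\|f_n\|_1 .
\end{equation}

First let $f_n\in\ell^1(F)$. Form the bipartite graph in which each pair $(g,n)$ is joined to the three elements $gs_{n,j}$ of $F$, and give this pair the value $f_n(g)$. A cycle would spell a non-trivial reduced relation, so the graph is a forest. Root each component at a pair. At $h\in F$, the modulus of $\sum_nf_n*a_n$ is at least the modulus of the value at the parent of $h$, minus the moduli of the values at its children. Each pair has at least two children and at most one parent. Summing over $h$ gives \eqref{eq:free}.

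If $\Omega$ is a Borel transversal for $G/F$, then $L^1(G)$ is isometric to $L^1(\Omega;\ell^1(F))$ as a right $\ell^1(F)$-module. So \eqref{eq:free} also holds for $f_n\in L^1(G)$.

Let $I$ be the closure of $\sum_nL^1(G)*a_n$. By \eqref{eq:free}, the rule $\sum_nf_n*a_n\mapsto(\int f_n)_n$ extends to a bounded map $I\to\ell^1(\mathbb N)$. This map is invariant under left translation and has infinite rank. Hence $I$ is not finitely generated.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be a locally compact pro-Lie group. The following are equivalent.
\begin{enumerate}
\item $L^1(G)$ is topologically left Noetherian.
\item Every closed left ideal of $L^1(G)$ has a single topological generator.
\item $G$ is second countable, almost connected and amenable, and no open subgroup of finite index has a homomorphism onto $\R$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathcal N$ be the family of compact normal subgroups with Lie quotient. It is closed under finite intersections. For $C\in\mathcal N$, the Haar probability measure $m_C$ is a central idempotent of $M(G)$, and $m_C*L^1(G)\cong L^1(G/C)$. For $f\in L^1(G)$, we have $m_C*f\to f$ as $C$ shrinks to the identity.

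$(2)\Rightarrow(1)$ is trivial.

$(1)\Rightarrow(3)$. The last condition in (3) follows from Lemma \ref{lem:permanence} and Fact \ref{fact:atzmon}. Let $C\in\mathcal N$. The group of components of $G/C$ is a discrete quotient of $G$, so it is finite by Lemma \ref{lem:permanence} and Theorem \ref{thm:discrete}. By Proposition \ref{prop:free} and Fact \ref{fact:rickert}, the group $G/C$ is amenable. Since $C$ is compact, $G$ is almost connected and amenable.

Now let $f_1,\dots,f_r$ generate $L^1(G)$. Choose a decreasing sequence $(C_n)$ in $\mathcal N$ such that $f_i*m_{C_n}\to f_i$ for every $i$. Each $f_i$ is right invariant under $\bigcap_nC_n$. The same is then true of every element of $L^1(G)$, so $\bigcap_nC_n$ is trivial. The map $G\to\prod_nG/C_n$ is thus injective and proper, and $G$ is second countable.

$(3)\Rightarrow(2)$. Choose a decreasing sequence $(C_n)$ in $\mathcal N$ which shrinks to the identity. Each $G/C_n$ satisfies the hypotheses of Theorem \ref{thm:principal}. The measures $z_1=m_{C_1}$ and $z_n=m_{C_n}-m_{C_{n-1}}$, for $n\geq2$, are orthogonal central idempotents. Let $I$ be a closed left ideal. Then $z_n*I\subseteq I$ is a closed left ideal of $m_{C_n}*L^1(G)$, so it has a generator $f_n$ with $\|f_n\|_1\leq2^{-n}$. Put $f=\sum_nf_n\in I$. Since $z_n*f=f_n$, the ideal $[f]$ contains every $z_n*I$. It therefore contains every $m_{C_n}*I$, and so it equals $I$.
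\end{proof}

The pro-Lie hypothesis cannot be removed from the theorem.

\begin{example}\label{ex:padic}
The amenable group $G=\mathbb Q_p\rtimes\mathbb Z_p^\times$ is not almost connected, yet every closed left ideal $I$ of $L^1(G)$ has a single generator. By Proposition \ref{prop:compact}, it suffices to show that $\mathbb Q_p$ acts trivially on $Y=I/U(I)$.

Suppose not. Then some locally constant, compactly supported function on $\mathbb Q_p$ with integral zero acts non-trivially. Its Fourier transform is supported on finitely many of the sets $p^k\mathbb Z_p^\times$. So, for some $k$, the function $u$ whose Fourier transform is the indicator of $p^k\mathbb Z_p^\times$ acts non-trivially. For a character $\alpha$ of $\mathbb Z_p^\times$, define $v_\alpha$ by $\hat v_\alpha(\xi)=\alpha(p^{-k}\xi)$ on this set and $\hat v_\alpha=0$ elsewhere. Then $u=v_{\bar\alpha}*v_\alpha$, and the $v_\alpha$ transform under $\mathbb Z_p^\times$ by distinct characters. As in the proof of Lemma \ref{lem:heisenberg}, we get $U(Y)\neq0$, which contradicts Lemma \ref{lem:unavoidable}.
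\end{example}

\begin{question}\label{q:general}
For which totally disconnected locally compact groups $G$ is $L^1(G)$ Noetherian? By Theorem \ref{thm:discrete}, such a group has no infinite discrete quotient. Must it be amenable, and must every closed left ideal have a single generator?
\end{question}

\end{document}
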